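\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\code}{code}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}

\title{Intersection Theorems for Inversion Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
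We determine the largest size of a set of permutations of any given diameter in the Kendall tau metric. This is the analogue of Kleitman's diameter theorem for inversion sets, and it answers questions of Buzaglo and Etzion. We also prove an Erd\H{o}s--Ko--Rado theorem for inversion sets of types $A$, $B$ and $D$, by computing the signature of a form that counts balanced tableaux and their analogues.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Edelman and Greene \cite{EG} identified the reduced words of the longest permutation with the balanced tableaux of staircase shape. Gao, Gao and Gao \cite{GGG} did the same for the longest signed permutation, using balanced shifted tableaux of double staircase shape. In both cases the boxes are the positive roots, and a filling is balanced exactly when, for every $k$, its $k$ smallest entries occupy an inversion set. Inversion sets are thus related to balanced tableaux as the subsets of a finite set are related to its orderings. Bj\"orner \cite{Bjorner} asked whether Sperner's theorem survives the passage from subsets to inversion sets, and Gaetz and Gao \cite{GG1} proved that it does for permutations.

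We carry the theorems of Kleitman \cite{Kleitman}, Katona \cite{Katona} and Erd\H{o}s, Ko and Rado \cite{EKR} over to inversion sets, with exact bounds. For a Weyl group $W$ with $N$ positive roots, let $p_k$ be the number of elements of length $k$, and set
\[q_k=p_k-p_{k-1}+p_{k-2}-\cdots\pm p_0.\]
The distance $\dist(v,w)$ is the size of the symmetric difference of the inversion sets of $v$ and $w$. On $S_n$ this is the \emph{Kendall tau metric}, the least number of adjacent transpositions that turn $v$ into $w$. Our main theorem solves the isodiametric problem for this metric.

\begin{theorem}\label{thm:main}
Let $0\le D<\binom n2$. The largest size of a set $\cA\subseteq S_n$ with $\dist(v,w)\le D$ for all $v,w\in\cA$ is
\[
\begin{cases}
p_0+p_1+\cdots+p_k&\text{if }D=2k,\\
p_0+p_1+\cdots+p_k+q_k&\text{if }D=2k+1.
\end{cases}
\]
\end{theorem}

These are the sizes of a ball of radius $k$ and of the union of two such balls with adjacent centers. Buzaglo and Etzion \cite{BE} studied sets of bounded diameter, or \emph{anticodes}, in order to bound permutation codes. They settled small diameters and asked whether balls and double balls are always optimal. Theorem~\ref{thm:main} says that they are. Its odd case rests on our second theorem, which holds in every classical type.

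\begin{theorem}\label{thm:EKR}
Let $W$ be of type $A$, $B$ or $D$, and let $1\le k\le N/2$. The largest number of elements of length $k$ whose inversion sets pairwise intersect is $q_{k-1}$. It is attained by the elements of length $k$ whose inversion sets contain a fixed simple root.
\end{theorem}

The closest earlier result that we know is due to Fishel, Hurlbert, Kamat and Meagher \cite{FHKM}. They treat $S_n$ when $n$ is large relative to $k$, under the stronger hypothesis that any two elements have a nontrivial meet in the weak order. We do not prove Theorem~\ref{thm:main} outside type $A$, and we do not classify the extremal families.

The proof of Theorem~\ref{thm:EKR} has the following shape:
\[
\text{nilCoxeter algebra}\ \longleftrightarrow\ \bigoplus H^*(X_{\mathbf m})\ \longrightarrow\ \text{signature of }Q_k\ \longrightarrow\ \text{Theorem~\ref{thm:EKR}}.
\]
Here $Q_k$ is a symmetric form supported on pairs of disjoint inversion sets, and $X_{\mathbf m}$ is a tower of projective bundles. In types $A$ and $B$, the form counts balanced tableaux by their first and last $k$ entries, and the dimensions of the fibers of the tower are the row lengths of the staircase and the double staircase. The use of Lefschetz theory in extremal problems goes back to Stanley \cite{Stanley}. The last arrow is the inertia bound of Cvetkovi\'c \cite{Cvetkovic}, which Huang, Klurman and Pohoata \cite{HKP} used to reprove Kleitman's theorem. For Theorem~\ref{thm:main} we follow Katona's plan of pairing the levels $j$ and $D+1-j$. In place of his shadow theorem we prove a statement about translates of Schubert polynomials, built on the operators of \cite{GG1,GG2,HPSW}.

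Section~\ref{sec:prelim} collects definitions and background. Section~\ref{sec:tower} decomposes the nilCoxeter algebra. Section~\ref{sec:signature} computes the signature of $Q_k$ and proves Theorem~\ref{thm:EKR}. Section~\ref{sec:diameter} proves Theorem~\ref{thm:main}; for even $D$ it does not use Sections~\ref{sec:tower} and~\ref{sec:signature}.

\section{Definitions and Preliminaries}\label{sec:prelim}
\subsection{Root systems and inversion sets}
See \cite{BB} for background on Coxeter groups. Let $W$ be a Weyl group with positive roots $\Phi^+$, length function $\ell$ and longest element $w_0$, so that $N=\ell(w_0)$. The \emph{inversion set} of $w$ is $\Inv(w)=\Phi^+\cap w\Phi^-$. It has $\ell(w)$ elements, and
\[\dist(v,w)=\ell(v^{-1}w),\qquad \Inv(ww_0)=\Phi^+\setminus\Inv(w).\]
We have $\Inv(v)\subseteq\Inv(w)$ if and only if $\ell(w)=\ell(v)+\ell(v^{-1}w)$. The \emph{Bruhat order} is generated by the relations $tw<w$, where $t$ is a reflection and $\ell(tw)<\ell(w)$. It is preserved by $w\mapsto w^{-1}$ and reversed by $w\mapsto w_0w$. The words \emph{ideal} and \emph{filter} refer to lower and upper sets in this order.

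Fix a simple root $\alpha$. Left multiplication by $s_\alpha$ matches the elements of length $k$ with $\alpha\notin\Inv(w)$ to the elements of length $k+1$ with $\alpha\in\Inv(w)$. By induction on $k$, both sets have size $q_k$. Define
\begin{equation}\label{eq:balls}
\cB_{2k}=\{w:\ell(w)\le k\},\qquad \cB_{2k+1}=\{w:|\Inv(w)\setminus\{\alpha\}|\le k\}.
\end{equation}
Then $|\Inv(v)\cup\Inv(w)|\le D$ for all $v,w\in\cB_D$, and $|\cB_D|$ is the number in Theorem~\ref{thm:main}. So only the upper bounds in our two theorems need proof.

\begin{ex}\label{ex:S4}
For $S_4$ we have $(p_0,\ldots,p_6)=(1,3,5,6,5,3,1)$ and $(q_0,q_1,q_2)=(1,2,3)$. The maxima for $D=0,\ldots,5$ are $1,2,4,6,9,12$. The subgroups $\langle s_1,s_3\rangle$ and $\langle s_1,s_2\rangle$ attain them for $D=2$ and $D=3$, so balls and double balls need not be the only extremal families.
\end{ex}

Within each classical type, write $W_n$ for the group of rank $n$. With coordinate vectors $\varepsilon_i$, let $s_i$ be the reflection in $\varepsilon_{i+1}-\varepsilon_i$ for $i\geq1$. The simple reflections are:
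\begin{itemize}
\item $s_1,\ldots,s_n$ in type $A_n$;
\item $s_0,s_1,\ldots,s_{n-1}$ in type $B_n$, where $s_0$ is the reflection in $\varepsilon_1$;
\item $s_+,s_-,s_2,\ldots,s_{n-1}$ in type $D_n$, where $s_\pm$ is the reflection in $\varepsilon_2\mp\varepsilon_1$.
\end{itemize}
Each series starts from a trivial group, which we call $W_0$ in types $A$ and $B$, and $W_1$ in type $D$.

\subsection{The nilCoxeter algebra and the disjointness form}
The \emph{nilCoxeter algebra} $\cN$ of $W$ is the real algebra with basis $\{u_w:w\in W\}$, graded by length, in which $u_vu_w=u_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$ and $u_vu_w=0$ otherwise. Write $u_i=u_{s_i}$, and write $\cN_n$ for the algebra of $W_n$. Define a nondegenerate symmetric form by
\[\langle u_v,u_w\rangle=\begin{cases}1&\text{if }w=vw_0,\\0&\text{otherwise.}\end{cases}\]
Let $\dagger$ be the anti-automorphism $u_w\mapsto u_{w_0w^{-1}w_0}$. Then $\langle f,g\rangle$ is the coefficient of $u_{w_0}$ in $fg^\dagger$, and therefore
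\begin{equation}\label{eq:adjoint}
\langle fa,g\rangle=\langle f,ga^\dagger\rangle\qquad\text{for all }a,f,g\in\cN.
\end{equation}
Let $e=e_n\in\cN_n$ be the sum of the generators $u_i$, except that in type $D$ the generators $u_+$ and $u_-$ get coefficient $\frac12$.

\begin{defin}
For $k\le N/2$, the \emph{disjointness form} on the degree $k$ part of $\cN$ is $Q_k(f,g)=\langle fe^{N-2k},g\rangle$.
\end{defin}

This form is symmetric since $e^\dagger=e$. If $u_{ww_0}$ appears in $u_ve^{N-2k}$, then $\Inv(v)\subseteq\Inv(ww_0)$. Hence
\begin{equation}\label{eq:disjoint}
Q_k(u_v,u_w)=0\qquad\text{whenever }\Inv(v)\cap\Inv(w)\neq\emptyset.
\end{equation}

\begin{remark}
Let $\Red(w)$ be the set of reduced words of $w$. In type $B_n$, label the double staircase $(2n-1,\ldots,3,1)$ by positive roots as in \cite[Section~3]{GGG}. The bijection given there shows that $|\Red(v)|\cdot Q_k(u_v,u_w)\cdot|\Red(w)|$ counts the balanced shifted tableaux whose $k$ smallest entries fill $\Inv(v)$ and whose $k$ largest entries fill $\Inv(w)$. By \cite{EG}, the same holds for balanced staircase tableaux in type $A$.
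\end{remark}

Set $h_i=1+xu_i$ for a central variable $x$, so that $h_i^{-1}=1-xu_i$. We attach to $W_n$ a polynomial $C_n(x)\in\cN_n[x]$, a series $\varphi$ and an integer $m$:
\[
\begin{array}{c|c|c|c}
\text{type}&C_n(x)&\varphi(x)&m\\\hline
A_n&h_nh_{n-1}\cdots h_1&1/(1-x)&n+1\\
B_n&h_{n-1}\cdots h_1h_0h_0h_1\cdots h_{n-1}&(1+x)/(1-x)&2n\\
D_n&h_{n-1}\cdots h_2h_+h_-h_2\cdots h_{n-1}&(1+x)/(1-x)&2n-1
\end{array}
\]
For the trivial group the polynomial is $1$. Let $\kappa=1$ in type $A$ and $\kappa=2$ otherwise. Then $\varphi(x)=1+\kappa(x+x^2+\cdots)$ and $C_n(x)=1+\kappa e_nx+\cdots$. Moreover $C_n(x)$ is fixed by $\dagger$ and has degree less than $m$; in type $B$ this uses $h_0^2=1+2xu_0$. These polynomials generate the Stanley symmetric functions, whose symmetry is the following fact.

\begin{theorem}[\cite{FS} in type $A$, \cite{FK} in type $B$, \cite{Lam} in type $D$]\label{thm:commute}
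We have $C_n(x)C_n(y)=C_n(y)C_n(x)$. In particular, $C_n(x)$ commutes with $e_n$.
\end{theorem}

\subsection{Paired modules and projective bundles}
Let $\Lambda=\R[c_1,c_2,\ldots]$ with $\deg c_i=i$, and set $c(x)=1+c_1x+c_2x^2+\cdots$.

\begin{defin}
A \emph{paired module of degree $N$} is a finite-dimensional graded $\Lambda$-module $M=\bigoplus_{j\ge0}M^j$ with a nondegenerate symmetric form, such that every $c_i$ is self-adjoint and $\langle M^i,M^j\rangle=0$ for $i+j\ne N$. It is \emph{Hodge--Riemann} if, for every $k\le N/2$, the form $\langle c_1^{N-2k}f,g\rangle$ on $M^k$ is nondegenerate of signature
\[\sum_{j\le k}(-1)^j(\dim M^j-\dim M^{j-1}).\]
\end{defin}

By Theorem~\ref{thm:commute} and \eqref{eq:adjoint}, $\cN_n$ is a paired module on which $c(x)$ acts as right multiplication by $C_n(x)$.

The \emph{shift} $M(s)$ is obtained by raising all degrees by $s$ and multiplying the form by $(-1)^s$. It has degree $N+2s$. We write $M\simeq M'$ if, under some isomorphism of graded $\Lambda$-modules, the two forms are joined by a continuous path of forms, each of which makes $M$ a paired module of degree $N$.

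\begin{lemma}\label{lm:HRstable}
The Hodge--Riemann property is preserved by shifts, by orthogonal sums of modules of the same degree, and by $\simeq$.
\end{lemma}
\begin{proof}
The first two claims follow from the definition. The form $\langle c_1^{N-2k}f,g\rangle$ is nondegenerate exactly when $c_1^{N-2k}:M^k\to M^{N-k}$ is bijective, and this condition does not involve the pairing. So the form stays nondegenerate along a path, and its signature is constant.
\end{proof}

We now imitate the cohomology of a projective bundle. For a paired module $M$ of degree $N$ and an integer $m\geq1$, let
\[P_mM=M[z]\big/(z^m+c_1z^{m-1}+\cdots+c_m)M[z]=M\oplus zM\oplus\cdots\oplus z^{m-1}M,\]
where $\deg z=1$. Give $M[z]$ and $P_mM$ a \emph{new} action of $\Lambda$, in which $c(x)$ acts as $c(x)\varphi(xz)$ does in the old action. Let $\sigma_{a-m+1}\in\Lambda$ be the coefficient of $z^{m-1}$ in the remainder of $z^a$ modulo $z^m+c_1z^{m-1}+\cdots+c_m$. Thus $\sigma_0=1$, and $\sigma_j=0$ for $j<0$. The \emph{standard form}
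\[\langle z^af,z^bg\rangle=\langle\sigma_{a+b-m+1}f,g\rangle\qquad(f,g\in M)\]
is well defined on $P_mM$ and symmetric. The operator $z$ and the old $c_i$ are self-adjoint, and so are the new $c_i$.

\begin{lemma}\label{lm:triangular}
The standard form makes $P_mM$ a paired module of degree $N+m-1$. Let $\langle\ ,\ \rangle'$ be another symmetric form of this degree for which the new $c_i$ are self-adjoint. Suppose that for some $\gamma>0$,
\begin{equation}\label{eq:triangular}
\langle z^af,z^bg\rangle'=\begin{cases}0&\text{if }a+b<m-1,\\ \gamma\langle f,g\rangle&\text{if }a+b=m-1.\end{cases}
\end{equation}
Then $\langle\ ,\ \rangle'$ is nondegenerate, and the resulting paired module is $\simeq P_mM$.
\end{lemma}
\begin{proof}
A form satisfying \eqref{eq:triangular} is block anti-triangular with nondegenerate anti-diagonal blocks, so it is nondegenerate. The forms in question make up a convex set that contains the standard form.
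\end{proof}

The standard form depends linearly on the form of $M$. Hence $P_m$ commutes with shifts and orthogonal sums, and it respects $\simeq$.

\section{Decomposition of \texorpdfstring{$\cN_n$}{N} via projective bundles}\label{sec:tower}
Fix a type and a nontrivial group $W_n$, and take $\varphi$ and $m$ from the table above. The goal of this section is the following recursion.

\begin{prop}\label{prop:recursion}
In types $A$ and $B$ we have $\cN_n\simeq P_m\cN_{n-1}$. In type $D$ we have $\cN_n\simeq P_m\cN_{n-1}\oplus\cN_{n-1}(n-1)$.
\end{prop}

Define a linear operator $\zeta$ on $\cN_n$ by $\zeta(f)=fe_n-e_{n-1}f$, and define
\[\Psi:\cN_{n-1}[z]\longrightarrow\cN_n,\qquad z^af\longmapsto f\,\zeta^a(1).\]
We study $\Psi$ in three lemmas.

\begin{lemma}\label{lm:linear}
The map $\Psi$ is $\Lambda$-linear for the new action, and it factors through $P_m\cN_{n-1}$.
\end{lemma}
\begin{proof}
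Let $\eta=e_n-e_{n-1}$. By Theorem~\ref{thm:commute},
\[(1-x\zeta)(C_n)=(1-x\eta)C_n,\qquad(1+x\zeta)(C_{n-1})=C_{n-1}(1+x\eta).\]
In type $A$, the definition of $C_n$ gives $(1-x\eta)C_n=C_{n-1}$. In types $B$ and $D$ it gives $(1-x\eta)C_n=C_{n-1}(1+x\eta)$; for $D_2$, use $C_2=1+2x\eta+2x^2\eta^2$ and $\eta^3=0$. So in every case $C_n=\varphi(x\zeta)(C_{n-1})$.

By Theorem~\ref{thm:commute} again, $\zeta$ commutes with right multiplication by $C_n$ and with left multiplication by $C_{n-1}$. Therefore
\[f\,\zeta^a(1)\,C_n=f\,\zeta^a(C_n)=f\cdot\zeta^a\varphi(x\zeta)(C_{n-1})=fC_{n-1}\cdot\zeta^a\varphi(x\zeta)(1),\]
which is the asserted linearity.

Both $C_n$ and $C_{n-1}$ have degree less than $m$, so $c_m$ annihilates $\cN_n$ and $\cN_{n-1}$. The new $c_m$ therefore acts on $\cN_{n-1}[z]$ as $\kappa(z^m+c_1z^{m-1}+\cdots+c_m)$, and $\Psi$ vanishes on its image.
\end{proof}

Let $Y$ be the set of shortest representatives of the cosets $W_{n-1}\backslash W_n$. In types $A$ and $B$ it consists of the prefixes of $s_n\cdots s_1$ and of $s_{n-1}\cdots s_1s_0s_1\cdots s_{n-1}$ respectively. In type $D$ it consists of the prefixes of $s_{n-1}\cdots s_2s_\pm s_\mp s_2\cdots s_{n-1}$. So $Y$ has one element $y_a$ of each length $a=0,\ldots,m-1$, except that in type $D$ it has two elements $y_\pm=s_{n-1}\cdots s_2s_\pm$ of length $n-1$. Write $b_\pm=u_{y_\pm}$, and filter $\cN_n$ by
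\[F_a=\bigoplus_{y\in Y,\ \ell(y)\le a}\cN_{n-1}u_y.\]

Let $w_0'$ be the longest element of $W_{n-1}$. The map $y\mapsto y^*=w_0'yw_0$ is an involution of $Y$, and $\ell(y^*)=m-1-\ell(y)$. Since $vyw_0=(vw_0')y^*$, we have for $f,g\in\cN_{n-1}$ and $y,y'\in Y$ that
\begin{equation}\label{eq:cosetpairing}
\langle fu_y,gu_{y'}\rangle=\begin{cases}\langle f,g\rangle&\text{if }y'=y^*,\\0&\text{otherwise,}\end{cases}
\end{equation}
where the form on the right is that of $\cN_{n-1}$.

\begin{lemma}\label{lm:image}
The map $\Psi:P_m\cN_{n-1}\to\cN_n$ is injective, and it is bijective in types $A$ and $B$. The form of $\cN_n$ is nondegenerate on the image $S$, and $S\simeq P_m\cN_{n-1}$.
\end{lemma}
\begin{proof}
For $y\in Y$, the product $u_yu_i$ is zero, or equals $u_{ys_i}$ with $ys_i\in Y$, or equals $u_ju_y$ with $s_j\in W_{n-1}$. So $\zeta F_a\subseteq F_{a+1}$, and only the second case contributes modulo $F_a$. By induction, $\zeta^a(1)$ is congruent modulo $F_{a-1}$ to $u_{y_a}$ in types $A$ and $B$. In type $D$ it is congruent to
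\[u_{y_a}\ \text{ if }a<n-1,\qquad\tfrac12(b_++b_-)\ \text{ if }a=n-1,\qquad\tfrac12u_{y_a}\ \text{ if }n\le a<m.\]
This proves the first sentence. Together with \eqref{eq:cosetpairing}, it shows that the pullback of the form satisfies \eqref{eq:triangular}, with $\gamma=1$ in types $A$ and $B$ and $\gamma=\frac12$ in type $D$. Now apply Lemma~\ref{lm:triangular}.
\end{proof}

\begin{lemma}\label{lm:typeD}
In type $D$, the orthogonal complement $S^\perp$ is isomorphic to $\cN_{n-1}(n-1)$ as a paired module.
\end{lemma}
\begin{proof}
The space $S$ is stable under $\Lambda$ and under left multiplication by $\cN_{n-1}$. By the previous proof it contains $F_{n-2}$ and $b_++b_-$, and $f\mapsto fb_+$ induces a bijection $\cN_{n-1}\to\cN_n/S$. We claim that this bijection is $\Lambda$-linear, that is,
\begin{equation}\label{eq:cokernel}
b_+C_n\equiv C_{n-1}b_+\pmod{S[x]}.
\end{equation}
For $n=2$ this holds because $u_+u_-=2\zeta^2(1)\in S$. Let $n\ge3$, and set
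\[b=u_{n-1}\cdots u_2,\qquad G_n=h_{n-1}\cdots h_2,\qquad G_n'=h_2\cdots h_{n-1},\]
so that $b_\pm=bu_\pm$ and $C_n=G_nh_+h_-G_n'$. The braid relations give $b_\pm u_2=u_\pm b_\pm$, and $b_\pm u_i=u_{i-1}b_\pm$ for $i\ge3$. Hence
\[b_\pm G_n=G_{n-1}h_\pm b_\pm,\qquad b_\pm G_n'=h_\pm G_{n-1}'b_\pm.\]
The space $F_{n-2}$ is stable under right multiplication by $u_2,\ldots,u_{n-1}$. So $bG_n^{-1}$ and $bG_n'$ lie in $S[x]$, and so does
\[bG_n^{-1}C_n-bG_n'=x\,(b_++b_-+xbu_+u_-)G_n'.\]
It follows that
\[b_+C_n=G_{n-1}h_+(b_++xbu_+u_-)G_n'\equiv-G_{n-1}h_+b_-G_n'=-C_{n-1}b_-\equiv C_{n-1}b_+,\]
which is \eqref{eq:cokernel}.

Let $\iota(f)$ be the orthogonal projection of $f(b_+-b_-)$ to $S^\perp$. Since $\iota(f)\equiv2fb_+$ modulo $S$, the map $\iota:\cN_{n-1}\to S^\perp$ is an isomorphism of $\Lambda$-modules that raises degrees by $n-1$.

It remains to compare the forms. By \eqref{eq:cosetpairing}, $f(b_+-b_-)$ is orthogonal to $S\cap F_{n-1}$. The orthogonal complement of $S\cap F_{n-1}$ inside $S$ contains $F_{n-2}$, and equals it by a count of dimensions. Thus $\iota(f)-f(b_+-b_-)\in F_{n-2}$. As $F_{n-2}$ is orthogonal to $F_{n-1}$, we get
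\[\langle\iota(f),\iota(g)\rangle=\langle f(b_+-b_-),g(b_+-b_-)\rangle.\]
A coset $W_{n-1}y$ is determined by $y^{-1}\varepsilon_n$. We have $y_\pm^{-1}\varepsilon_n=\pm\varepsilon_1$ and $w_0\varepsilon_1=(-1)^{n-1}\varepsilon_1$. So $y_\pm^*=y_\pm$ for odd $n$ and $y_\pm^*=y_\mp$ for even $n$. By \eqref{eq:cosetpairing}, the last display equals $2(-1)^{n-1}\langle f,g\rangle$, and $\iota/\sqrt2$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recursion}]
We have $\cN_n=S\oplus S^\perp$, and the summands are identified in Lemmas~\ref{lm:image} and~\ref{lm:typeD}.
\end{proof}

\begin{ex}
In type $B_2$ we have $e_1=u_0$ and $e_2=u_0+u_1$, and the elements $\zeta^a(1)$ for $a=0,\ldots,4$ are
\[1,\qquad u_1,\qquad u_1u_0-u_0u_1,\qquad u_1u_0u_1-2u_0u_1u_0,\qquad-2u_{w_0}.\]
Since $C_1=1+2xu_0$, Lemma~\ref{lm:linear} predicts $\zeta^4(1)+2u_0\zeta^3(1)=0$, which can be read off this list.
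\end{ex}

\section{The signature of \texorpdfstring{$Q_k$}{Q} via semismall maps}\label{sec:signature}
\subsection{Towers of projective bundles}
A morphism $\pi:X\to X'$ of complex projective varieties is \emph{semismall} if $\dim(X\times_{X'}X)\le\dim X$. We use the following extension of the hard Lefschetz theorem and the Hodge--Riemann relations.

\begin{theorem}[de Cataldo and Migliorini, {\cite[Theorem~2.3.1]{dCM}}]\label{thm:dCM}
Let $X$ be a smooth connected complex projective variety of dimension $N$, and let $\omega$ be the pullback of an ample class along a semismall morphism. Then $\omega$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations on $H^*(X)$. In particular, for $j\le N/2$ the map $\omega^{N-2j}:H^{2j}\to H^{2N-2j}$ is bijective, and $(-1)^j\int_X\omega^{N-2j}f^2>0$ for every nonzero real class $f$ of type $(j,j)$ with $\omega^{N-2j+1}f=0$.
\end{theorem}

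In type $A$, call a sequence $\mathbf m=(m_1,\ldots,m_d)$ \emph{admissible} if $m_r=r+1$ for all $r$. In types $B$ and $D$, call it admissible if $m_r\ge m_{r-1}+2$ for all $r$, where $m_0=0$. View $\R$ as a paired module of degree $0$ with $\langle1,1\rangle=1$, and set
\[R_{\mathbf m}=P_{m_d}\cdots P_{m_1}\R.\]
We realize $R_{\mathbf m}$ by a variety $X_{\mathbf m}$. Towers of this kind appear as small resolutions of Schubert varieties in \cite{Zelevinsky,SV}. We prove what we need about them directly.

In type $A$, let $X_{\mathbf m}$ be the variety of chains $0=L_0\subset L_1\subset\cdots\subset L_d$ with $\dim L_r=r$ and $L_r\subseteq\C^{2r}$. Given $L_{r-1}$, the choice of $L_r$ is the choice of a line in $E_r=\C^{2r}/L_{r-1}$.

In types $B$ and $D$, give $\C^{2m_d}$ a nondegenerate quadratic form. Fix a maximal isotropic subspace $L_0$ and subspaces $L_0\supset K_1\supset\cdots\supset K_d=0$ with $\dim L_0/K_r=m_r$. Let $X_{\mathbf m}$ be the variety of sequences $(L_1,\ldots,L_d)$ of maximal isotropic subspaces such that $L_r\supseteq K_r$ and $H_r=L_r\cap L_{r-1}$ is a hyperplane in $L_{r-1}$. Every hyperplane of $L_{r-1}$ lies in exactly one other maximal isotropic subspace. So the choice of $L_r$ is the choice of a hyperplane $H_r\supseteq K_r$, that is, of a line in $E_r=(L_{r-1}/K_r)^*$.

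In each case $E_r$ has rank $m_r$, and $X_{\mathbf m}$ is a tower of projective bundles. Let $\pi$ be the morphism to a Grassmannian that records $L_d$.

\begin{lemma}\label{lm:cohomology}
With degrees halved, $H^*(X_{\mathbf m};\R)$ with its Poincar\'e pairing is isomorphic to $R_{\mathbf m}$. Under this isomorphism $c_1$ acts as the pullback of the Pl\"ucker class along $\pi$.
\end{lemma}
\begin{proof}
Let $-z_r$ be the first Chern class of the tautological line in $E_r$. In type $A$ this line is $L_r/L_{r-1}$, so $E_r$ has Chern polynomial $\prod_{i<r}(1-xz_i)^{-1}$. In types $B$ and $D$ it is $(L_{r-1}/H_r)^*$, and the quadratic form identifies it with $L_r/H_r$. So passing from $L_{r-1}^*$ to $L_r^*$ multiplies the Chern polynomial by $(1+xz_r)/(1-xz_r)$.

In all cases, then, $E_r$ has Chern polynomial $\prod_{i<r}\varphi(xz_i)$. Let $c(x)$ act on the cohomology of the $r$-th stage by $\prod_{i\le r}\varphi(xz_i)$. The projective bundle formula says that the $r$-th stage, with its Poincar\'e pairing, is obtained from the previous one by applying $P_{m_r}$. Finally, $c_1$ acts as $\kappa(z_1+\cdots+z_d)$, which is the first Chern class of $L_d^*$.
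\end{proof}

\begin{lemma}\label{lm:semismall}
The morphism $\pi$ is semismall.
\end{lemma}
\begin{proof}
Let $X_r$ be the $r$-th stage of the tower, so $\dim X_r=\dim X_{r-1}+m_r-1$. For two points $(L_\bullet,L'_\bullet)$ of $X_r$, let $\delta_r$ be the codimension of $L_r\cap L_r'$ in $L_r$. We bound the dimensions of the level sets of $\delta_r$ by induction on $r$, the case $r=0$ being trivial. The bound for $\delta_d=0$ is the lemma.

\emph{Case 1}: type $A$. We claim that the locus $\delta_r=j$ has dimension at most $\dim X_r+\beta_r(j)$, where $\beta_r(j)=jr-\binom j2$. Suppose $\delta_{r-1}=i$, and choose $L_r$ and then $L'_r$. Each choice either enlarges the sum of the two current subspaces, and has at most $r$ parameters, or stays inside this sum. The sum initially has dimension $r-1+i$. So there are at most
\[2r,\qquad r+i,\qquad2i-2\]
parameters when $\delta_r=i+1$, $i$, $i-1$ respectively. After subtracting $\dim X_r-\dim X_{r-1}=r$, the three resulting bounds for $\delta_r=j$ are
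\begin{gather*}
\beta_{r-1}(j-1)+r=\beta_r(j),\qquad\beta_{r-1}(j)+j=\beta_r(j),\\
\beta_{r-1}(j+1)+2j-r=\beta_r(j)-1.
\end{gather*}

\emph{Case 2}: types $B$ and $D$. Let $L$ and $L'$ be maximal isotropic subspaces meeting in codimension $\delta$, and replace $L$ by the other maximal isotropic subspace through a hyperplane $H\subset L$. This changes the family of $L$, so it changes $\delta$ by $\pm1$. The codimension drops exactly when $H\supseteq L\cap L'$, and such $H$ depend on $\delta-1$ parameters. In particular, $\delta_r$ is always even.

We claim that the locus $\delta_r=2j$ has dimension at most $\dim X_r+j(m_r-j)$. Write $m=m_r$ and suppose $\delta_{r-1}=2i$. Choosing $H_r$ and then $H_r'$ takes at most
\[2(m-1),\qquad m-1+2i,\qquad4i-3\]
parameters when $\delta_r=2i+2$, $2i$, $2i-2$ respectively. Subtract $m-1$ and use $m_{r-1}\le m-2$. The three resulting bounds for $\delta_r=2j$ are
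\begin{align*}
(j-1)(m-1-j)+m-1&=j(m-j),\\
j(m-2-j)+2j&=j(m-j),\\
(j+1)(m-3-j)+4j+2-m&=j(m-j)-1.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:HR}
For admissible $\mathbf m$, the paired module $R_{\mathbf m}$ is Hodge--Riemann.
\end{cor}
\begin{proof}
All of the cohomology of $X_{\mathbf m}$ has type $(j,j)$. By Theorem~\ref{thm:dCM} and the last two lemmas, the degree $k$ part is the orthogonal sum of the spaces $c_1^{k-j}\ker(c_1^{N-2j+1}|_{R^j_{\mathbf m}})$ for $j\le k$, where $N=\dim X_{\mathbf m}$. The $j$-th space has dimension $\dim R^j_{\mathbf m}-\dim R^{j-1}_{\mathbf m}$ and is definite of sign $(-1)^j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:EKR}}
\begin{prop}\label{prop:signature}
In types $A$, $B$ and $D$, for $1\le k\le N/2$, the form $(-1)^kQ_k$ has $q_k$ positive and $q_{k-1}$ negative eigenvalues.
\end{prop}
\begin{proof}
Iterating Proposition~\ref{prop:recursion} gives $\cN_n\simeq R_{(2,3,\ldots,n+1)}$ in type $A$ and $\cN_n\simeq R_{(2,4,\ldots,2n)}$ in type $B$. In type $D$ it gives an orthogonal sum of shifts of the modules $R_{\mathbf m}$, where $\mathbf m$ runs over the subsequences of $(3,5,\ldots,2n-1)$ and every summand has degree $N$. All of these sequences are admissible. So $\cN_n$ is Hodge--Riemann by Corollary~\ref{cor:HR} and Lemma~\ref{lm:HRstable}.

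Since $c_1$ acts as $\kappa e$, the form $(-1)^kQ_k$ is nondegenerate of rank $p_k=q_k+q_{k-1}$. Its signature is $\sum_{j\le k}(-1)^{k-j}(p_j-p_{j-1})=q_k-q_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EKR}]
Let $\cA$ consist of elements of length $k\geq1$ whose inversion sets pairwise intersect. By \eqref{eq:disjoint}, $Q_k$ vanishes identically on the span of $\{u_w:w\in\cA\}$. This span meets a definite subspace only in $0$, and Proposition~\ref{prop:signature} gives a definite subspace of dimension $q_k$. Hence $|\cA|\le p_k-q_k=q_{k-1}$.
\end{proof}

\begin{ex}
The inversion sets of size $2$ in $S_4$, written as sets of inverted pairs of values, are
\[\{12,13\},\quad\{23,24\},\quad\{12,34\},\quad\{13,23\},\quad\{24,34\}.\]
Two of them are disjoint exactly when they are cyclically adjacent in this list. So $Q_2$ is a weighted adjacency matrix of a pentagon. It has $q_2=3$ positive and $q_1=2$ negative eigenvalues, and an intersecting family has at most two members.
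\end{ex}

\section{The diameter theorem}\label{sec:diameter}
In this section $W=S_n$ and $N=\binom n2$. We reduce Theorem~\ref{thm:main} to ideals, and then compare the levels $j$ and $D+1-j$ of an ideal.

\subsection{Reduction to ideals via reflections}
The next lemma is the usual two-point symmetrization; compare \cite{Kleitman,Harper}.

\begin{lemma}\label{lm:compress}
For every $\cA\subseteq W$ of diameter at most $D$, there is an ideal of size $|\cA|$ and diameter at most $D$.
\end{lemma}
\begin{proof}
Among the sets of size $|\cA|$ and diameter at most $D$, assume that $\cA$ has the least total length. Let $t$ be the reflection in a positive root $\beta$. Call $w$ \emph{low} if $\ell(w)<\ell(tw)$, that is, if $w^{-1}\beta>0$. If $v$ and $w$ are low, then $v^{-1}w$ sends the positive root $w^{-1}\beta$ to a positive root. So $\ell(v^{-1}w)<\ell(v^{-1}w\cdot w^{-1}tw)$, and
\begin{equation}\label{eq:fold}
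\dist(v,w)=\dist(tv,tw)<\dist(v,tw)=\dist(tv,w).
\end{equation}

Form $\cA'$ as follows: whenever $\cA$ contains exactly one element of a pair $\{w,tw\}$, replace it by the low element of that pair. Let $v,w\in\cA'$. If $\cA$ contains both $w$ and $tw$, then it contains $\{v,w\}$ or $\{tv,tw\}$, so $\dist(v,w)\le D$. The same holds with $v$ and $w$ exchanged. Otherwise $v$ and $w$ are both low, and one of the four pairs in \eqref{eq:fold} lies in $\cA$. So $\cA'$ has diameter at most $D$, and minimality forces $\cA'=\cA$. As this holds for every $t$, the set $\cA$ is an ideal.
\end{proof}

\subsection{Translates of Schubert polynomials}
Let $\rho=(n-1,\ldots,1,0)$, and let $\cP$ be the real span of the monomials $x^a$ with $0\le a_i\le\rho_i$. Their exponents are the codes of the permutations in $S_n$, where
\[\code(w)_i=\#\{j>i:w(j)<w(i)\}.\]
Note that $\code(w_0w)=\rho-\code(w)$.

We recall the formula of \cite{BJS,FS} for Schubert polynomials. A \emph{pipe dream} of $w$ is a reduced word of $w$ cut into consecutive, possibly empty, \emph{rounds} $1,\ldots,n$, where round $r$ is strictly decreasing and uses only letters $\ge r$. Its \emph{weight} $a$ records the lengths of the rounds. The \emph{Schubert polynomial} $\fS_w$ is the sum of $x^a$ over the pipe dreams of $w$. These polynomials form a basis of $\cP$, and $x^{\code(w)}$ has coefficient $1$ in $\fS_w$.

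Consider the following operators on $\cP$:
\[\nabla=\sum_i\frac{\partial}{\partial x_i},\qquad\Delta=\sum_i\Big(\rho_ix_i-x_i^2\frac{\partial}{\partial x_i}\Big).\]

\begin{theorem}[\cite{HPSW} for $\nabla$, \cite{GG2} for $\Delta$]\label{thm:operators}
We have $\nabla\fS_w=\sum i\,\fS_{s_iw}$, summed over all $i$ with $\ell(s_iw)<\ell(w)$. The polynomial $\Delta\fS_w$ is a linear combination of those $\fS_v$ for which $v$ covers $w$ in the Bruhat order.
\end{theorem}

In \cite{GG2} the monomial $x^a$ is homogenized to $x^ay^{\rho-a}$, and $\Delta$ is written as $\sum_ix_i\,\partial/\partial y_i$.

Write $w\preceq v$ if the one-line notation of $w^{-1}$ is lexicographically at most that of $v^{-1}$. The next lemma comes from Watanabe's work on Kra\'skiewicz--Pragacz modules \cite{Watanabe}. We include a direct proof.

\begin{lemma}\label{lm:orders}
If $x^{\code(v)}$ appears in $\fS_w$, then $w\preceq v$ and $w_0w\preceq w_0v$.
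\end{lemma}
\begin{proof}
We use induction on $n$. Take a pipe dream of $w$ of weight $a=\code(v)$. Read it as a sequence of swaps starting from $12\cdots n$, where the letter $i$ exchanges an increasing pair of entries in positions $i$ and $i+1$. Position $r$ does not change after round $r$.

Let $p=w^{-1}(1)$. The value $1$ moves only to the right, and by at most one step in each round. So it moves from position $r$ to position $r+1$ in every round $r<p$, and $a_1,\ldots,a_{p-1}>0$. Since $v^{-1}(1)$ is the first index $r$ with $a_r=0$, we get $p\le v^{-1}(1)$. If the inequality is strict, then $w\prec v$. Otherwise round $p$ is empty. Delete that round, the value $1$, and the swaps that involve this value. Every remaining letter drops by one, and we obtain a pipe dream in $S_{n-1}$ for $w$ with $1$ deleted. Its weight
\[(a_1-1,\ldots,a_{p-1}-1,a_{p+1},\ldots,a_n)\]
is the code of $v$ with $1$ deleted. By induction, $w\preceq v$.

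The one-line notation of $(w_0w)^{-1}$ is $w^{-1}(n)\cdots w^{-1}(1)$, so we next follow the value $n$. Now let $p=v^{-1}(n)$, which is the first index with $a_p=n-p$. Round $p$ carries the entry in position $n$ all the way to position $p$, so this entry is the largest one in positions $p,\ldots,n$. Hence $w^{-1}(n)\le p$. If the inequality is strict, then $w_0w\prec w_0v$. Otherwise the entry that is carried is $n$, and no other round moves it. Delete round $p$ and the value $n$. We obtain a pipe dream for $w$ with $n$ deleted. Its weight $(a_1,\ldots,a_{p-1},a_{p+1},\ldots,a_n)$ is the code of $v$ with $n$ deleted. By induction, $w_0w\preceq w_0v$.
\end{proof}

For $F\subseteq S_n$, let $\cP_F$ be the span of $\{\fS_w:w\in F\}$. The operator $\exp(\nabla)$ is the translation $f(x_1,\ldots,x_n)\mapsto f(x_1+1,\ldots,x_n+1)$.

\begin{prop}\label{prop:transverse}
Let $I\subseteq S_n$ be an ideal. If $f\in\cP_{w_0I}$ and $\exp(\nabla)f\in\cP_{S_n\setminus I}$, then $f=0$.
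\end{prop}
\begin{proof}
Let $J=\exp(-\Delta)\exp(\nabla)\exp(-\Delta)$. These operators act on each variable separately. On polynomials of degree at most $d$ in one variable, $\exp(\pm\Delta)x^a=x^a(1\pm x)^{d-a}$. So
\[\exp(\nabla)\exp(-\Delta)x^a=(1+x)^a(-x)^{d-a}=\exp(\Delta)(-x)^{d-a}.\]
Thus $Jx^a=\pm x^{\rho-a}$ on $\cP$, or equivalently $Jx^{\code(v)}=\pm x^{\code(w_0v)}$.

By the second inequality of Lemma~\ref{lm:orders}, $J\fS_w$ equals $\pm x^{\code(w_0w)}$ plus a combination of monomials $x^{\code(y)}$ with $y\succ w_0w$. By the first inequality, each $x^{\code(y)}$ equals $\fS_y$ plus a combination of $\fS_{y'}$ with $y'\succ y$. Therefore
\begin{equation}\label{eq:J}
J\fS_w\in\pm\fS_{w_0w}+\operatorname{span}\{\fS_y:y\succ w_0w\}.
\end{equation}

Both $w_0I$ and $S_n\setminus I$ are filters, so by Theorem~\ref{thm:operators} the corresponding subspaces are stable under $\exp(\pm\Delta)$. Put $g=\exp(\Delta)f$. Then $g\in\cP_{w_0I}$ and
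\[Jg=\exp(-\Delta)\exp(\nabla)f\in\cP_{S_n\setminus I}.\]
Suppose $g\ne0$. Among the $\fS_w$ that appear in $g$, choose the one for which $w_0w$ is least under $\preceq$. By \eqref{eq:J}, $\fS_{w_0w}$ appears in $Jg$. But $w_0w\in I$, a contradiction.
\end{proof}

\begin{ex}
For $n=3$ we have $\fS_{132}=x_1+x_2$ and $J\fS_{132}=x_1^2+x_1x_2=\fS_{312}+\fS_{231}$. Here $312=w_0\cdot132$ and $312\prec231$, in agreement with \eqref{eq:J}.
\end{ex}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{prop}\label{prop:levels}
Let $\cA\subseteq S_n$ be an ideal of diameter at most $D<N$, and let $\cA_j$ be its set of elements of length $j$. Then for every integer $j$,
\[|\cA_j|+|\cA_{D+1-j}|\le p_j.\]
\end{prop}
\begin{proof}
The ideal $I=\{w^{-1}:w\in\cA\}$ has the same number of elements of each length as $\cA$, and $\ell(yv^{-1})\le D$ for all $y,v\in I$. Suppose that $\fS_y$ appears in $\nabla^r\fS_{w_0v}$ with $v\in I$. By Theorem~\ref{thm:operators}, $yv^{-1}$ is obtained from $w_0$ by multiplying by $r$ simple reflections, so $\ell(yv^{-1})\ge N-r$. Hence
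\begin{equation}\label{eq:avoid}
\nabla^r\cP_{w_0I}\subseteq\cP_{S_n\setminus I}\qquad\text{for }0\le r\le N-D-1.
\end{equation}

If $f\in\cP_{w_0I}$ and $\nabla^{N-D-1}f=0$, then \eqref{eq:avoid} shows that $\exp(\nabla)f\in\cP_{S_n\setminus I}$. So $f=0$ by Proposition~\ref{prop:transverse}. Thus $\nabla^{N-D-1}$ is an injection $\cP_{w_0I}\to\cP_{S_n\setminus I}$. It sends the part of degree $N-D-1+j$, which has dimension $|\cA_{D+1-j}|$, into the part of degree $j$, which has dimension $p_j-|\cA_j|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:compress} we may assume that $\cA$ is a nonempty ideal. It contains the identity, so all of its elements have length at most $D$. Let $k=\lfloor D/2\rfloor$, and sum the inequality of Proposition~\ref{prop:levels} over $j=0,\ldots,k$.

If $D=2k$, this accounts for every level, and $|\cA|\le p_0+\cdots+p_k$. If $D=2k+1$, it accounts for every level except $\cA_{k+1}$. Two elements of length $k+1$ with disjoint inversion sets are at distance $2k+2>D$. So the inversion sets of the elements of $\cA_{k+1}$ pairwise intersect. Since $D<N$ we have $k+1\le N/2$, and Theorem~\ref{thm:EKR} gives $|\cA_{k+1}|\le q_k$. In both cases the bound is attained by the family $\cB_D$ of \eqref{eq:balls}.
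\end{proof}

As for subsets, the diameter theorem implies the analogue of Katona's intersection theorem.

\begin{cor}
Let $1\le t\le\binom n2$. The largest size of a set $\cA\subseteq S_n$ in which any two permutations have at least $t$ common inversions is $|\cB_D|$, where $D=\binom n2-t$.
\end{cor}
\begin{proof}
Such a set has diameter at most $D$, so Theorem~\ref{thm:main} gives the upper bound. The family $\cB_Dw_0$ attains it, because right multiplication by $w_0$ complements inversion sets.
\end{proof}

\end{document}
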